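\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{HypIM}{Hypothesis (IM)}
\newtheorem*{HypE}{Hypothesis (E)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Qh}{\widehat Q}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

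\begin{document}

\title[An a.s.~invariance principle without spatial mixing]
{An almost sure invariance principle for random walks in a dynamic
random environment without spatial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk in a random environment that is independent in
time and stationary in space. If the step has an annealed second moment,
we show that in almost every environment the walk, centered at its
quenched mean, satisfies an invariance principle. No spatial mixing,
spatial ergodicity or ellipticity is needed. For walks that are not
deterministic given the environment, the centering can be made
deterministic when the covariance of the local drift is
$o(1/\log\log|x|)$, and this rate is exact. The first result is a case of
a general principle for Markovian environments: an annealed martingale
approximation with a polynomially subdiffusive error implies an almost
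sure invariance principle.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A random walk in a dynamic random environment moves through a medium
whose transition probabilities change at random from one time step to the
next. Let $\G$ be $\Z^d$ or $\R^d$, with $d\ge1$. The state of the medium
at one time is called a {\sl layer}. It is a point $\eta$ of a standard
Borel space $\cL$, on which $\G$ acts by jointly measurable shifts
$(T_x)_{x\in\G}$. We read $T_x\eta$ as the layer $\eta$ seen from $x$. A
probability kernel $p(\eta,dz)$ from $\cL$ to $\G$ gives the law of a step
taken from the origin. On $\Z^d$, for example, $\cL$ can be the set of all
ways to assign a step distribution to each site.

An {\sl environment} is a random sequence of layers $\w=(\w_t)_{t\ge0}$,
with law $\bP$ and expectation $\bE$. The {\sl quenched law} $P^\w$ is the
law of the Markov chain with $X_0=0$ and
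\[
P^\w(X_{t+1}-X_t\in\cdot\,|\,X_0,\dots,X_t)=p(T_{X_t}\w_{t+1},\cdot\,).
\]
The layer $\w_0$ does not act on the walk. It will serve as an initial
state in Section \ref{general}. The {\sl annealed law} is
$P=\bP(d\w)P^\w(dX)$, and $E^\w$ and $E$ denote the two expectations.

We first look at environments that are renewed at every step (I stands for
independence, M for moment).

\begin{HypIM}
The layers are i.i.d., their common law is invariant under
$(T_x)_{x\in\G}$, and $E|X_1|^2<\infty$.
\end{HypIM}

Nothing is assumed about the dependence inside a layer. Under $P$ the
steps are i.i.d., with mean $v=EX_1$ and covariance matrix $\fD$. The
question is what the walk does in one fixed environment. For $t\ge0$ put
\[
B_n(t)=\frac{X_{[nt]}-[nt]v}{\sqrt n},\qquad
\widetilde B_n(t)=\frac{X_{[nt]}-E^\w X_{[nt]}}{\sqrt n},
\]
and let $A_n=B_n-\widetilde B_n$ be the rescaled quenched mean. Weak
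convergence of these processes refers to the Skorohod space
$D_{\R^d}([0,\infty))$. A Brownian motion with diffusion matrix $\Gamma$
has covariance $t\Gamma$ at time $t$, and $\Gamma$ is allowed to be
singular.

\begin{theorem}
\label{main}
Assume {\rm (IM)}. The limit $\fE=\lim_n n^{-1}\Cov(E^\w X_n)$ exists. For
$\bP$-a.e.~$\w$, the process $\widetilde B_n$ converges weakly under
$P^\w$ to a Brownian motion with diffusion matrix $\Gamma=\fD-\fE$.
Furthermore $\Gamma\ge\bE\Cov^\w(X_1)$, and under $\bP$ the process $A_n$
converges weakly to a Brownian motion with diffusion matrix $\fE$.
\end{theorem}

\begin{remark}
Both $\Gamma$ and $\fE$ can be nonzero even if the layer is ergodic. On
$\Z$, let each layer mark either the even or the odd sites, by the toss of
a fair coin. Let the step be uniform on $\{0,2\}$ from a marked site and
uniform on $\{1,3\}$ from the other sites. The parity of $X_t$ is then a
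function of $\w$, and $\Gamma=1$, $\fE=1/4$.
\end{remark}

It remains to decide when $E^\w X_n$ can be replaced by $nv$. Define the
local drift and its covariance function by
\[
D(\eta)=\int z\,p(\eta,dz),\qquad
\cC(x)=\bE\bigl[(D(\w_1)-v)(D(T_x\w_1)-v)^\top\bigr].
\]
We exclude walks that are deterministic once $\w$ is given.

\begin{HypE}
$\bP\bigl(p(\w_1,\cdot\,)\hbox{ is a point mass}\bigr)<1$.
\end{HypE}

\begin{theorem}
\label{centering}
Assume {\rm (IM)} and {\rm (E)}. Limits in $x$ are taken as
$|x|\to\infty$.

{\rm (a)} If $\cC(x)\to0$, then $\fE=0$.

{\rm (b)} If $\cC(x)\log\log|x|\to0$, then $E^\w X_n-nv=o(\sqrt n)$,
$\bP$-a.s. Hence, for $\bP$-a.e.~$\w$, $B_n$ converges weakly under $P^\w$
to a Brownian motion with diffusion matrix $\fD$.

{\rm (c)} Suppose $D$ is bounded and
$e^\top\cC(x)e\,\log\log|x|\to c\in(0,\infty)$ for some unit vector $e$.
Then, $\bP$-a.s.,
\[
\limsup_{n\to\infty}\,e\cdot A_n(1)=-\liminf_{n\to\infty}\,e\cdot A_n(1)
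=\sqrt{2c},
\]
and the quenched law of $B_n(1)$ does not converge. In every dimension,
each $c>0$ occurs for some uniformly elliptic nearest-neighbor walk with
mixing layers.
\end{theorem}

Theorem \ref{main} is a case of Theorem \ref{transfer} in Section
\ref{general}, where the layers may form any Markov chain that commutes
with the shifts. The hypothesis there concerns the mean displacement
averaged over both the walk and the evolution of the medium. It is a
standard sufficient condition for the {\sl annealed} invariance principle,
and we show that it already implies the almost sure one for
$\widetilde B_n$. In Section \ref{forget} we apply this to particle
systems that forget their initial state at a polynomial rate.

When the environment is i.i.d.~in space as well as in time, the almost
sure central limit theorem was proved in \cite{BMP} under an exponential
moment condition. Rassoul-Agha and Sepp\"al\"ainen \cite{RS05} proved the
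invariance principle with two moments. Their result is the case
$\cC(x)=0$, $x\ne0$, of Theorem \ref{centering}(b). Joseph and
Rassoul-Agha \cite{JR} extended it to $\R^d$ and to layers that mix at a
polynomial rate with a large exponent. To our knowledge that is the
weakest spatial assumption used so far for this model. For Markovian media
there are quenched theorems when the sites evolve independently or are
weakly coupled \cite{BaZ,DKL,DLi}, and annealed theorems in greater
generality \cite{RV,ABF}. For static ballistic walks see
\cite{BeZ,RS09,BSS}.

These quenched results rest on a quantitative decorrelation of two walks
in a common environment. It is used either to bound the variance of
$E^\w X_n$, as in \cite{RS05}, or to bound the variance of quenched
expectations of path functionals, as in \cite{BS}. Both routes end with
the deterministic centering, so by Theorem \ref{centering}(c) neither can
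give Theorem \ref{main} as it stands. Random centerings are known to be
needed for one-dimensional static walks \cite{Go,Pe,RS06}. A Brownian
moving frame also appears in homogenization in law, for drifts that are
periodic in space \cite{KP} or divergence free \cite{Fe}.

Our proof starts from an annealed martingale with increments $\xi_t$. With
the environment known, we split $\xi_t$ into the parts $b_{s,t}$ that are
revealed by the successive steps $s$ of the walk. By construction these
are martingale differences in $s$. The main observation is that they are
martingale differences in $t$ too, through the randomness of the later
layers. The sum over $t$ therefore converges for free and produces a
quenched martingale. This gives the theorem at fixed times. To control the
whole path with only two moments we need an estimate at stopping times,
proved in Section \ref{error}.

Sums of such projections go back to Heyde \cite{He}. They were used for
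quenched limits with random centering, under Hannan's condition, by Cuny
and Voln\'y \cite{CV}. Quenched limits for martingales with two parameters
are studied in \cite{PV}. From \cite{RS05} we take the use of
\cite{MW,DL} to discard a subdiffusive error. Our method draws on the
randomness of the future of the medium. For static environments it gives
nothing beyond \cite{RS05}, and the passage from annealed to quenched
limits for general static environments is not addressed here.

Below, $s,t,u$ are integer times, $\|\cdot\|_2$ is an $L^2$ norm, and $C$
is a finite constant that may change from line to line. Vectors are
columns and $^\top$ denotes the transpose.

\section{Quenched invariance principle for Markovian environments under an
annealed hypothesis}
\label{general}

We drop Hypothesis (IM) in this section. The layers now form a Markov
chain whose kernel $Q$ commutes with the shifts: $Q(T_x\eta,\cdot\,)$ is
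the image of $Q(\eta,\cdot\,)$ under $T_x$. We write $\bP_\eta$ for the
law of $\w$ given $\w_0=\eta$, and $P_\eta$, $E_\eta$ for the
corresponding annealed law and expectation. A subscript $\nu$ means that
$\w_0$ has law $\nu$.

Let $\eta_t=T_{X_t}\w_t$ and $Z_t=X_t-X_{t-1}$. The first $t$ steps of the
walk use only $\w_1,\dots,\w_t$. So, given these steps and
$\w_0,\dots,\w_t$, the next layer still has law $Q(\w_t,\cdot\,)$. It
follows that $(\eta_t,Z_t)$ is a Markov chain whose transitions depend on
$\eta_t$ only, and that $(\eta_t)$ has the kernel
\[
\Qh f(\eta)=\int Q(\eta,d\eta')\int p(\eta',dz)\,f(T_z\eta').
\]

\begin{theorem}
\label{transfer}
Let $\nu$ be an invariant and ergodic probability measure for $\Qh$, with
$E_\nu|X_1|^2<\infty$, and put $v=E_\nu X_1$. Assume that, for some
$\alpha<1/2$,
\begin{equation}
\label{cond}
\Bigl(\int|E_\eta X_n-nv|^2\,\nu(d\eta)\Bigr)^{1/2}=O(n^\alpha).
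\end{equation}
Then the limits $\fD=\lim_n n^{-1}\Cov(X_n)$ and
$\fE=\lim_n n^{-1}\Cov(E^\w X_n)$ exist under $P_\nu$. For
$\bP_\nu$-a.e.~$\w$, the process $\widetilde B_n$ converges weakly under
$P^\w$ to a Brownian motion with diffusion matrix $\Gamma=\fD-\fE$. Under
$\bP_\nu$, the process $A_n$ converges weakly to a Brownian motion with
diffusion matrix $\fE$.
\end{theorem}

\begin{remark}
Theorem 2 of \cite{RS05} asks for the bound \eqref{cond} with the quenched
mean $E^\w X_n$ in place of $E_\eta X_n$. That is a stronger assumption,
by Jensen's inequality, and it forces $\fE=0$. The two assumptions agree
when $Q$ is the identity. Under (IM) the left-hand side of \eqref{cond} is
zero, while $E^\w X_n-nv$ can be of order $\sqrt n$.
\end{remark}

The rest of the section proves Theorem \ref{transfer}, apart from
Proposition \ref{stop}.

\medskip\noindent{\sl The stationary process.}
Extend $(\eta_t,Z_t)$ to a stationary chain indexed by $t\in\Z$, with
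$\eta_0$ distributed as $\nu$. We denote its law by $P$ and its shift by
$\theta$. A bounded harmonic function of this chain depends on $\eta$ only
and is harmonic for $\Qh$, so it is a.s.~constant. Thus $\theta$ is
ergodic. We recover the walk and the environment from $X_0=0$,
$X_t-X_{t-1}=Z_t$ and $\w_t=T_{-X_t}\eta_t$. With $\w=(\w_t)_{t\ge0}$, the
future of the medium as seen by the walker at time $s$ is
\[
\w^{(s)}=\w\circ\theta^s=(T_{X_s}\w_{s+k})_{k\ge0}.
\]
We use the two filtrations
\[
\cG_s=\sigma(\eta_t,Z_t:t\le s),\qquad \cF_s=\sigma(\cG_s,\w^{(s)}).
\]
Both know the walk up to time $s$. The first knows the layers up to time
$s$, and the second knows all of them.

Given $\cG_0$, the pair $(\w,(X_t)_{t\ge0})$ has law $P_{\eta_0}$. Hence,
given $\cF_0$, the walk has law $P^\w$. The sequence $(\w^{(s)})$ is a
stationary ergodic Markov chain. Call its transition operator $\Pi$. If
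$\varphi$ is an integrable function of $(\w,(X_t)_{t\ge0})$ and
$\bar\varphi(\w)=E^\w\varphi$, then
$E^\w[\varphi\circ\theta^s]=\Pi^s\bar\varphi(\w)$. Hopf's ergodic theorem
gives
\begin{equation}
\label{hopf}
n^{-1}\sum_{s=0}^{n-1}E^\w[\varphi\circ\theta^s]\longrightarrow E\varphi,
\qquad\bP_\nu\hbox{-a.s.}
\end{equation}

\medskip\noindent{\sl The annealed martingale.}
We may take $\alpha>0$. With $g(\eta)=E_\eta X_1-v$, condition
\eqref{cond} reads $\|\sum_{k<n}\Qh^kg\|_2=O(n^\alpha)$. By Proposition 1
and Corollary 4 of Maxwell and Woodroofe \cite{MW}, there is then a square
integrable $H$ with $E[H(\eta_0,\eta_1)|\eta_0]=0$ such that
\[
R_n=\sum_{t=0}^{n-1}\bigl(g(\eta_t)-H(\eta_t,\eta_{t+1})\bigr)
\quad\hbox{satisfies}\quad\|R_n\|_2=O(n^\alpha).
\]
Define
\[
\xi_t=Z_{t+1}-v-g(\eta_t)+H(\eta_t,\eta_{t+1}),\qquad
S_n=\sum_{t=0}^{n-1}\xi_t .
\]
Then $X_n-nv=S_n+R_n$. The $\xi_t$ are stationary, square integrable and
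$\cG_{t+1}$-measurable, with $E[\xi_t|\cG_t]=0$. In particular
$\fD=E[\xi_0\xi_0^\top]$.

We quote a result of Derriennic and Lin \cite[Theorems 2.17 and
3.2(i)]{DL}. Let $U$ be a Markov operator that preserves a probability
measure. If $\|\sum_{k<n}U^k\varphi\|_2=O(n^\alpha)$ with $\alpha<1/2$,
then $n^{-1/2}\sum_{k<n}U^k\varphi\to0$ a.s. Apply this to $\theta$ and
$R_1$, and then to $\Pi$ and $E^\w R_1$. The result is
\begin{equation}
\label{Rsmall}
n^{-1/2}\max_{k\le n}\bigl(|R_k|+|E^\w R_k|\bigr)\longrightarrow0,
\qquad P\hbox{-a.s.}
\end{equation}
So it is enough to study $E^\w S_n$ and
\[
W_n=S_n-E^\w S_n .
\]

\medskip\noindent{\sl The quenched martingale.}
Conditioning on the whole environment does not destroy the annealed
martingale property, in the following sense.

\begin{lemma}
\label{commute}
For $s\le t+1$, the variable $E[\xi_t|\cF_s]$ is $\cG_{t+1}$-measurable
and has conditional mean zero given $\cG_t$.
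\end{lemma}

\begin{proof}
For $s=t+1$ the variable is $\xi_t$ itself. Otherwise we may assume
$s=0\le t$, by stationarity. Then $E[\xi_t|\cF_0]=E^\w\xi_t$ is a function
of $\w_0,\dots,\w_{t+1}$, and these layers are $\cG_{t+1}$-measurable.
Given $\cG_t$, the layer $\w_{t+1}$ has law $Q(\w_t,\cdot\,)$. Therefore
\[
E[E^\w\xi_t\,|\,\cG_t]=E[E^\w\xi_t\,|\,\w_0,\dots,\w_t]
=E[\xi_t\,|\,\w_0,\dots,\w_t].
\]
This is zero because $\w_0,\dots,\w_t$ are $\cG_t$-measurable.
\end{proof}

For $k\ge0$ and $s\le t$ set
\[
\rho_t(k)=E[\xi_t|\cF_{t+1-k}],\qquad
b_{s,t}=E[\xi_t|\cF_{s+1}]-E[\xi_t|\cF_s].
\]
Thus $b_{s,t}=\rho_t(t-s)-\rho_t(t-s+1)$, and $b_{s,t}$ is a function of
$(\w^{(s)},Z_{s+1})$. In $k$, the sequence $\rho_t(k)$ is a reverse
martingale with $\rho_t(0)=\xi_t$. It converges a.s.~and in $L^2$ to a
limit $\rho_t(\infty)$.

Consider first the quenched mean $E^\w S_n=\sum_{t<n}\rho_t(t+1)$. By Lemma
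\ref{commute}, both $\rho_t(t+1)$ and $\rho_t(\infty)$ are martingale
differences for $(\cG_t)$, and the $L^2$ distance between them tends to
zero. Doob's inequality gives
\[
\Bigl\|\max_{k\le n}\Bigl|E^\w S_k-\sum_{t<k}\rho_t(\infty)\Bigr|\,\Bigr\|_2
=o(\sqrt n).
\]
The sequence $\rho_t(\infty)$ is stationary and ergodic. The martingale
invariance principle and \eqref{Rsmall} now prove the claim about $A_n$,
and we find $\fE=E[\rho_0(\infty)\rho_0(\infty)^\top]$.

\begin{lemma}
\label{fixed}
The series $m_s=\sum_{t\ge s}b_{s,t}$ converges a.s.~and in $L^2$. The
$m_s$ are stationary martingale differences for $(\cF_s)$, and
\begin{equation}
\label{gamma}
E[m_0m_0^\top]=\sum_{t\ge0}E[b_{0,t}b_{0,t}^\top]=\fD-\fE=\Gamma .
\end{equation}
The martingale $M_n=\sum_{s=0}^{n-1}m_s$ satisfies $E[M_n|\cG_n]=W_n$, and
\begin{equation}
\label{L2}
E^\w|M_n-W_n|^2=o(n),\qquad\bP_\nu\hbox{-a.s.}
\end{equation}
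\end{lemma}

\begin{proof}
By Lemma \ref{commute}, $(b_{s,t})_{t\ge s}$ is a martingale difference
sequence for $(\cG_t)$. By stationarity, $b_{s,s+k}$ has the law of
$\rho_0(k)-\rho_0(k+1)$. The covariance matrices of these reverse
martingale increments add up to $\fD-\fE$. This proves the convergence of
the series and \eqref{gamma}. Each $b_{s,t}$ is $\cF_{s+1}$-measurable and
centered given $\cF_s$, so the same is true of $m_s$ and of every tail of
its series.

Since $W_n=\sum_{0\le s\le t<n}b_{s,t}$, we have
\[
M_n-W_n=\sum_{s=0}^{n-1}\,\sum_{t\ge n}b_{s,t}.
\]
By Lemma \ref{commute}, $W_n$ is $\cG_n$-measurable and the right-hand
side is centered given $\cG_n$. So $E[M_n|\cG_n]=W_n$.

Put $\delta_L=\sup_{n\ge L}|\sum_{t\ge n}b_{0,t}|^2$. Doob's inequality
shows that $\delta_0$ is integrable, and $\delta_L$ decreases to zero a.s.
The terms of the sum over $s$ above are orthogonal under $P^\w$. Hence,
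for $n\ge L$,
\[
E^\w|M_n-W_n|^2\le\sum_{s=0}^{n-L}E^\w[\delta_L\circ\theta^s]
+\sum_{s=n-L+1}^{n-1}E^\w[\delta_0\circ\theta^s].
\]
By \eqref{hopf}, the first sum is $nE\delta_L+o(n)$ and the second is
$o(n)$, a.s. Let $L\to\infty$ to get \eqref{L2}.
\end{proof}

For almost every $\w$, $(M_n)$ is a square integrable martingale under
$P^\w$. The ergodic theorem shows that, a.s., its normalized conditional
covariance tends to $\Gamma$ and the Lindeberg condition holds. By the
vector-valued martingale invariance principle \cite[Appendix]{RS05},
\begin{equation}
\label{MIP}
n^{-1/2}M_{[n\,\cdot\,]}\ \hbox{ converges weakly under }P^\w,
\ \hbox{for }\bP_\nu\hbox{-a.e. }\w,
\end{equation}
to a Brownian motion with diffusion matrix $\Gamma$.

\medskip\noindent{\sl From fixed times to paths.}
The process $W$ is not a martingale under $P^\w$, so \eqref{L2} does not
bound $\max_{k\le n}|W_k-M_k|$. We use the following estimate instead.

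\begin{proposition}
\label{stop}
For each $J\ge0$ let $\tau_J$ be a stopping time of $(\cG_t)$ with values
in $\{0,\dots,2^J\}$. Then
\[
N_J=2^{-J/2}\bigl(E[W_{2^J}|\cF_{\tau_J}]-W_{\tau_J}\bigr)
\longrightarrow0,\qquad P\hbox{-a.s.}
\]
\end{proposition}

Suppose in addition that the $\tau_J$ are functions of
$(\w,(X_t)_{t\ge0})$. We have
\[
W_{\tau_J}-M_{\tau_J}=E[W_{2^J}-M_{2^J}|\cF_{\tau_J}]-2^{J/2}N_J .
\]
So \eqref{L2} and the proposition imply that, for $\bP_\nu$-a.e.~$\w$,
\begin{equation}
\label{attau}
2^{-J/2}(W_{\tau_J}-M_{\tau_J})\longrightarrow0
\quad\hbox{in }P^\w\hbox{-probability}.
\end{equation}

Fix a rational $\eps>0$ and an integer $K\ge1$. For $J\ge K$ let $n=2^J$
and $t_i=i2^{J-K}$. For $0\le i<2^K$ define
\[
\tau_{J,i}=t_{i+1}\wedge\inf\{u\ge t_i:|W_u-W_{t_i}|>\eps\sqrt n\}.
\]
These are stopping times of $(\cG_t)$, because $W$ is adapted to it. By
\eqref{attau}, with $P^\w$-probability tending to one we have
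$|W-M|\le\eps\sqrt n/4$ at all the times $t_i$ and $\tau_{J,i}$. Suppose
that this holds and that $M$ oscillates by at most $\eps\sqrt n/4$ on each
$[t_i,t_{i+1}]$. Then $|W_{\tau_{J,i}}-W_{t_i}|\le3\eps\sqrt n/4$. Hence
$W$ stays within $\eps\sqrt n$ of $W_{t_i}$ throughout $[t_i,t_{i+1}]$,
and $\max_{k\le n}|W_k-M_k|\le2\eps\sqrt n$.

By \eqref{MIP}, the probability that the oscillation bound on $M$ fails
tends to zero as $J\to\infty$ and then $K\to\infty$. Only countably many
null sets of environments have been excluded. We conclude that, for
$\bP_\nu$-a.e.~$\w$,
\begin{equation}
\label{uniform}
n^{-1/2}\max_{k\le n}|W_k-M_k|\longrightarrow0
\quad\hbox{in }P^\w\hbox{-probability}.
\end{equation}
This holds first along powers of two, and then for all $n$ because the
maximum increases with $n$. Theorem \ref{transfer} follows from
\eqref{Rsmall}, \eqref{MIP} and \eqref{uniform}. \qed

\section{On the error at stopping times}
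\label{error}

Here we prove Proposition \ref{stop}. For $0\le u\le t$ let
\[
r_{u,t}=E[\xi_t|\cF_u]-E[\xi_t|\cF_0]=\rho_t(t+1-u)-\rho_t(t+1).
\]
Then $E[W_n|\cF_u]-W_u=\sum_{t=u}^{n-1}r_{u,t}$. By Lemma \ref{commute},
this is a martingale in $n$ for the filtration $(\cG_n)$. We first bound
its quadratic variation uniformly in $u$. Define
\[
V_J=2^{-J}\max_{0\le u<2^J}\ \sum_{t=u}^{2^J-1}|r_{u,t}|^2 .
\]
Knowing that $V_J\to0$ would not be enough, because of the law of the
iterated logarithm. We need the following summability over scales.

\begin{lemma}
\label{bracket}
$\sum_{J\ge0}V_J^2<\infty$, $P$-a.s.
\end{lemma}

\begin{proof}
Introduce the stationary sequences
\[
f_t=4\sup_{k\ge0}|\rho_t(k)|^2,\qquad
\beta_{t,j}=\max_{2^j\le k,k'\le2^{j+1}}|\rho_t(k)-\rho_t(k')|,\quad j\ge0.
\]
Note that $|r_{u,t}|^2\le f_t$. Doob's inequality and the orthogonality of
reverse martingale increments give
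\begin{equation}
\label{doob}
Ef_0\le16E|\xi_0|^2,\qquad\sum_{j\ge0}E\beta_{0,j}^2\le16E|\xi_0|^2 .
\end{equation}
Let $F_J=2^{-J}\sum_{t=0}^{2^J-1}f_t$, so that $V_J\le F_J$.

Fix $1\le K\le J$. Cut $[0,2^J)$ into $2^K$ blocks of length $2^{J-K}$,
and let $y_i$ be the average of $f_t$ over the $i$th block. For a given
$u$, the times $t\ge u$ with $t+1-u<2^{J-K}$ lie in at most two blocks.
For the other times $t<2^J$, both $t+1-u$ and $t+1$ belong to
$[2^{J-K},2^J]$, and so $|r_{u,t}|\le\sum_{j=J-K}^{J-1}\beta_{t,j}$. Thus
\begin{equation}
\label{split}
V_J\le2^{1-K}\max_iy_i+I_{J,K},\qquad
I_{J,K}=K\sum_{j=J-K}^{J-1}2^{-J}\sum_{t=0}^{2^J-1}\beta_{t,j}^2 .
\end{equation}
Each $j$ occurs for at most $K$ values of $J$. So \eqref{doob} gives
$\sum_{J\ge K}EI_{J,K}\le CK^2$.

To bound $\max_iy_i$, put $x_i=(1+y_i)/(1+F_J)$. These numbers have
average one. Define
\[
G_{J,K}=-2^{-K}\sum_i\log x_i=2^{-K}\sum_i(x_i-1-\log x_i).
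\]
Each term of the last sum is nonnegative and is at least $x_i/2-1$. It
follows that
\begin{equation}
\label{gap}
2^{-K}\max_iy_i\le2(1+F_J)(G_{J,K}+2^{-K}).
\end{equation}
Let $\ell_J=E\log(1+F_J)$. By stationarity $EG_{J,K}=\ell_J-\ell_{J-K}$.
So $\ell_J$ is nondecreasing, and it lies between $0$ and $\log(1+Ef_0)$.
Telescoping gives $\sum_{J\ge K}EG_{J,K}\le CK$.

Now let $U_J=V_J/(1+F_J)$, which is at most $1$. By \eqref{split} and
\eqref{gap},
\[
U_J\le4\cdot2^{-K}+4G_{J,K}+I_{J,K},\qquad J\ge K.
\]
Markov's inequality yields
$\sum_{J\ge0}P(U_J>5\cdot2^{-K})\le K+CK^22^K$. Consequently
\[
\sum_{J\ge0}EU_J^2\le C\sum_{K\ge1}4^{-K}\bigl(K+K^22^K\bigr)<\infty .
\]
The lemma follows, because $\sup_JF_J<\infty$ a.s.~by the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{stop}}]
We have $N_J=\sum_{t\ge0}d_{J,t}$, where
\[
d_{J,t}=2^{-J/2}\,r_{\tau_J,t}\,\ind\{\tau_J\le t<2^J\}.
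\]
For $u\le t$ the event $\{\tau_J=u\}$ is in $\cG_t$. So by Lemma
\ref{commute} each $d_{J,t}$ is $\cG_{t+1}$-measurable and centered given
$\cG_t$. The same lemma shows that $f_t$ is $\cG_{t+1}$-measurable. Also
$\sum_t|d_{J,t}|^2\le V_J$ and $|d_{J,t}|^2\le2^{-J}f_t$.

We remove the large terms by setting
\[
d'_{J,t}=d_{J,t}\ind\{f_t\le t+1\}
-E\bigl[d_{J,t}\ind\{f_t\le t+1\}\,\big|\,\cG_t\bigr],\qquad
L_J=\sum_t|d_{J,t}-d'_{J,t}| .
\]
Since $d_{J,t}$ is conditionally centered,
\begin{align*}
E\sum_JL_J
&\le2\sum_{t\ge0}E\bigl[f_0^{1/2}\ind\{f_0>t+1\}\bigr]
\sum_{J:\,2^J\ge t+1}2^{-J/2}\\
&\le C\,E\Bigl[f_0^{1/2}\sum_{t\ge0}(t+1)^{-1/2}\ind\{f_0>t+1\}\Bigr]
\le C\,Ef_0<\infty .
\end{align*}
In particular $L_J\to0$ a.s., and it remains to show that
$\sum_td'_{J,t}\to0$.

Let $q_J(n)=\sum_{t<n}|d'_{J,t}|^2$. Then $q_J(\infty)\le2V_J+2L_J^2$, so
$\sum_Jq_J(\infty)^2<\infty$ a.s.~by Lemma \ref{bracket}. Moreover
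$|d'_{J,t}|^2\le4(t+1)2^{-J}\ind\{t<2^J\}$, whence
$\sum_J|d'_{J,t}|^4\le22$ for every $t$. For $\Lambda>0$ consider the
stopping time
\[
\sigma=\inf\Bigl\{n:\sum_Jq_J(n)^2>\Lambda\Bigr\}.
\]
The bound on the jumps gives $\sum_Jq_J(\sigma)^2\le2\Lambda+44$. By
Burkholder's inequality, applied for each $J$,
\[
E\sum_J\Bigl|\sum_{t<\sigma}d'_{J,t}\Bigr|^4
\le C\,E\sum_Jq_J(\sigma)^2<\infty .
\]
Hence $\sum_td'_{J,t}\to0$ a.s.~on $\{\sigma=\infty\}$. The probability of
this event tends to one as $\Lambda\to\infty$.
\end{proof}

\section{Environments that are independent in time}
\label{iid}

We return to Hypothesis (IM).

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $Q(\eta,\cdot\,)$ be the law of a layer, for every $\eta$. This kernel
commutes with the shifts. The measure $\nu=\Qh(\eta,\cdot\,)$ does not
depend on $\eta$, so it is invariant and ergodic. Since $E_\eta X_n=nv$
for all $\eta$, condition \eqref{cond} holds. The layers $(\w_t)_{t\ge1}$
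have the same law under $\bP_\nu$ and $\bP$, and the walk uses no others.
Theorem \ref{transfer} therefore applies. Here $g=0$ and $H=0$, so
$b_{0,0}=X_1-E^\w X_1$. The lower bound on $\Gamma$ is the term $t=0$ of
\eqref{gamma}.
\end{proof}

Let $\fS_t=\sigma(\w_1,\dots,\w_t)$, and let $\mu_t$ be the law of $X_t$
under $P^\w$. For a unit vector $e$,
\[
e\cdot(E^\w X_n-nv)=\sum_{t=0}^{n-1}\zeta_t,\qquad
\zeta_t=\int e\cdot\bigl(D(T_x\w_{t+1})-v\bigr)\,\mu_t(dx).
\]
The measure $\mu_t$ is $\fS_t$-measurable, so this is a martingale for
$(\fS_n)$. Let $X$ and $X'$ be independent walks in the same environment.
We keep the symbols $P^\w$ and $P$ for the laws of the pair, and write
$Y=X-X'$. The predictable quadratic variation of the martingale is
\begin{equation}
\label{qv}
v_n=\sum_{t=0}^{n-1}E^\w\bigl[e^\top\cC(Y_t)e\bigr].
\end{equation}

\begin{lemma}
\label{apart}
Under {\rm (IM)} and {\rm (E)},
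$\ \sum_{t<n}P\bigl(|Y_t|\notin[n^{1/8},n]\bigr)=O(n^{5/8})$.
\end{lemma}

\begin{proof}
Given the past of both walks and of the layers, each of the next two steps
has the annealed law of $X_1$. So $Y$ is a martingale under $P$, and
$E|Y_t|^2\le Ct$. Chebyshev's inequality gives
$\sum_{t<n}P(|Y_t|>n)\le C$.

By (E) there is a unit vector $w$ with
$\sigma^2=\bE\Var^\w(w\cdot X_1)>0$. Let $\Delta_t=w\cdot(Y_{t+1}-Y_t)$.
The two steps are independent once the new layer is also given. Hence the
conditional second moment of $\Delta_t$ given the past is at least
$2\sigma^2$. The conditional laws of $\Delta_t^2$ are uniformly
integrable, since both steps have a fixed square integrable law. So for
all large $r$ the conditional mean of $\Delta_t^2\ind\{|\Delta_t|\le r\}$
is at least $\sigma^2$.

The function $\psi(y)=(r^2+y^2)^{1/2}$ is convex, and $\psi''\ge1/(12r)$
on $[-2r,2r]$. Therefore
\[
E\psi(w\cdot Y_{t+1})-E\psi(w\cdot Y_t)
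\ge\frac{\sigma^2}{24r}\,P(|w\cdot Y_t|\le r).
\]
Sum over $t<n$ and use $\psi(y)-\psi(0)\le|y|$. This gives
$\sum_{t<n}P(|Y_t|\le r)\le Cr\sqrt n$. Take $r=n^{1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{centering}}]
The function $\cC$ is bounded, and $e^\top\fE e=\lim_n\bE v_n/n$. Part (a)
follows from \eqref{qv} and Lemma \ref{apart}.

By the same lemma and the Borel--Cantelli lemma, a.s.~for all large $n$ of
the form $2^J$ we have
\[
\sum_{t<n}P^\w\bigl(|Y_t|\notin[n^{1/8},n]\bigr)\le n^{3/4}.
\]
For $|y|\in[n^{1/8},n]$, $\log\log|y|$ is asymptotic to $\log\log n$.
Comparing a general $n$ with the next power of two, we see that if
$e^\top\cC(x)e\log\log|x|\to c\in[0,\infty)$, then
\begin{equation}
\label{vn}
v_n=\bigl(c+o(1)\bigr)\frac n{\log\log n},\qquad\bP\hbox{-a.s.}
\end{equation}

\smallskip\noindent{\sl Part} (b). Now $c=0$ for every $e$. Since $D$ has
only two moments, we use a truncation of Fuk--Nagaev type \cite{FN}. Fix
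$\eps\in(0,1)$. Let $\phi(x)=x^4$ for $|x|\le\eps$, and
$\phi(x)=4\eps^3|x|-3\eps^4$ otherwise. This function is convex, and
$\phi(x)\ge\eps^3|x|$ for $|x|>\eps$. For $n=2^J$ put
\[
\gamma_J=J^{-2}+n\,\bE\,\phi\bigl(n^{-1/2}e\cdot(D(\w_1)-v)\bigr).
\]
Summing the two geometric series that come from the two ranges of $\phi$,
and using $\bE|D(\w_1)|^2<\infty$, we get $\sum_J\gamma_J<\infty$.

Let $a_t=\zeta_t/\sqrt n$ and $a'_t=a_t\ind\{|a_t|\le\eps\}$. Jensen's
inequality for $\mu_t$ gives $\bE[\phi(a_t)|\fS_t]\le\gamma_J/n$. Hence
\[
\bP(a_t\ne a_t'\hbox{ for some }t<n)\le\frac{\gamma_J}{\eps^4},\qquad
\bigl|\bE[a'_t|\fS_t]\bigr|\le\frac{\gamma_J}{n\eps^3},
\]
and $\bE[(a'_t)^4|\fS_t]\le\gamma_J/n$. For large $J$ set
$\lambda=\eps^{-1}\log(1/\gamma_J)$, so that
$0<\lambda\le2\eps^{-1}\log J$. The exponential series shows that
\[
\exp(y)\le1+y+y^2+2(y/h)^4\exp(h)\qquad\hbox{for }|y|\le h.
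\]
Take $y=\lambda a'_t$ and $h=\lambda\eps$, for which $\exp(h)=1/\gamma_J$.
Since $\lambda\gamma_J\le1/\eps$, we obtain
\[
\bE[\exp(\lambda a'_t)|\fS_t]
\le\exp\Bigl(\lambda^2\,\bE[a_t^2|\fS_t]+\frac3{n\eps^4}\Bigr).
\]
The maximal inequality for the resulting supermartingale gives
\[
\bP\Bigl(\max_{k\le n}\sum_{t<k}a'_t>2\eps,\ \lambda v_n\le\eps n\Bigr)
\le\exp(-\lambda\eps+3\eps^{-4})=\exp(3\eps^{-4})\,\gamma_J .
\]
By \eqref{vn}, a.s.~$\lambda v_n\le\eps n$ for all large $J$. So by the
Borel--Cantelli lemma, a.s.~$\max_{k\le2^J}\sum_{t<k}\zeta_t\le2\eps2^{J/2}$
for all large $J$. Let $\eps\to0$, and let $e$ run over the coordinate
vectors and their negatives. This proves $E^\w X_n-nv=o(\sqrt n)$ a.s. The
invariance principle for $B_n$ now follows from Theorem \ref{main} and
part (a).

\smallskip\noindent{\sl Part} (c). For a martingale with bounded
increments and $v_n\to\infty$ a.s., Stout's law of the iterated logarithm
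\cite{St} states that
\[
\limsup_{n\to\infty}\ (2v_n\log\log v_n)^{-1/2}\sum_{t<n}\zeta_t=1\quad
\hbox{a.s.}
\]
By \eqref{vn}, $v_n\log\log v_n\sim cn$. This gives the upper limit, and
replacing $e$ by $-e$ gives the lower limit. By Theorem \ref{main}, the
quenched law of $e\cdot B_n(1)$ then has Gaussian limit points with the
two different means $\pm\sqrt{2c}$.

For the examples, take a probability measure $m$ on $(0,\infty)$ with
$m((y,\infty))\sim b/\log\log y$ as $y\to\infty$, where $b>0$ is
arbitrary. The function $\varrho(x)=\int\exp(-|x|^2/y^2)\,m(dy)$ is
positive definite. Since the tail of $m$ is slowly varying,
$\varrho(x)\sim b/\log\log|x|$. Let a layer be a centered Gaussian field
$\eta$ on $\Z^d$ with covariance $\varrho$. It is mixing because
$\varrho(x)\to0$. With $e_1,\dots,e_d$ the coordinate vectors, set
\[
p(\eta,\pm e_1)=\frac{1\pm\frac12\sin\eta(0)}{2d},\qquad
p(\eta,\pm e_i)=\frac1{2d}\quad(i\ge2).
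\]
Then $e_1^\top\cC(x)e_1=(4d^2)^{-1}\exp(-1)\sinh\varrho(x)$. So $c$ is a
fixed positive multiple of $b$.
\end{proof}

\section{Environments that forget their initial state}
\label{forget}

Our last result applies Theorem \ref{transfer} to media with memory. Let
$\G=\Z^d$, let $\cL$ be the set of configurations of finitely many states
on $\Z^d$, and let $Q$ be a Feller kernel that commutes with the shifts.
Assume that $p(\eta,\cdot\,)$ depends on finitely many coordinates of
$\eta$. Assume also that there are $\kappa\in(0,1)$ and a finite set
$\cR$, not contained in an affine hyperplane, such that $p(\eta,\cR)=1$
and $p(\eta,z)\ge\kappa$ for all $\eta$ and all $z\in\cR$.

The coupling condition below is a discrete time version of the one under
which Redig and V\"ollering \cite{RV} proved an annealed invariance
principle. The restarted coupling in the proof is also their idea. The
walk need not depend weakly on the medium, and the noise that drives the
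medium may have arbitrary spatial correlations.

\begin{theorem}
\label{coupling}
Suppose there is a Markov kernel on $\cL\times\cL$, with both marginals
given by $Q$, under which
\[
\Pr\bigl(\w_t(x)\ne\w'_t(x)\bigr)\le\eps_t
\]
for all $x$, all $t$ and all pairs of initial states, where
$\sum_tt^d\eps_t<\infty$. Then there is a positive definite matrix
$\Gamma$ such that, for every $\eta$ and $\bP_\eta$-a.e.~$\w$, the process
$\widetilde B_n$ converges weakly under $P^\w$ to a Brownian motion with
diffusion matrix $\Gamma$.
\end{theorem}

\begin{proof}
The kernel $\Qh$ is Feller on a compact space, so it has an ergodic
invariant measure $\nu$. Choose $L$ so that the step from time $t-1$ to
time $t$ can only depend on $\w_t(x)$ for $|x|\le Lt$.

We first check \eqref{cond}. Run two coupled environments from $\eta$ and
$\eta'$, each with a walker started at the origin. At each step toss an
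independent coin with success probability $\kappa$. On success both
walkers take a fixed step $z_0\in\cR$. On failure they draw their steps
from the residual laws, and they take the same step if these laws agree.
Whenever the two steps differ, shift each environment to its own walker
and start the construction afresh. Each marginal is the correct annealed
process.

Take $t_0$ so large that, with probability at least $1/2$, the two
environments agree on $\{(t,x):t>t_0,\ |x|\le Lt\}$. After each restart
there is then a probability at least $\kappa^{t_0}/2$ that the steps never
differ again. So the number of unequal steps has bounded expectation, and
$|E_\eta X_n-E_{\eta'}X_n|\le C$. Integrating over $\eta'$ with respect to
$\nu$ gives $|E_\eta X_n-nv|\le C$ for all $\eta$ and $n$. Thus Theorem
\ref{transfer} applies.

The sums $\sum_{k<n}\Qh^kg$ are uniformly bounded. A weak limit point $h$
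of their Ces\`aro means in $L^2(\nu)$ is bounded and solves $h-\Qh h=g$.
We may therefore take $H(\eta,\eta')=h(\eta')-\Qh h(\eta)$ in Section
\ref{general}. Then $R_n=h(\eta_0)-h(\eta_n)$, and $X_n-E^\w X_n-W_n$ is
a.s.~bounded, uniformly in $n$. If $e^\top\Gamma e=0$ for a unit vector
$e$, then $e\cdot M_n=0$, and Lemma \ref{fixed} gives $e\cdot W_n=0$. So
$e\cdot X_n$ stays within a bounded distance of its quenched mean. This is
impossible, since every sequence of steps from $\cR$ has positive quenched
probability. Hence $\Gamma$ is positive definite.

Finally, fix any $\eta$. Couple an environment $\w$ started from $\eta$
with an environment $\w'$ started from $\nu$, now without restarts. By the
Borel--Cantelli lemma there is a.s.~a finite $t_1$ such that $\w$ and
$\w'$ agree on $\{(t,x):t>t_1,\ |x|\le Lt\}$. Then $P^\w$ has a bounded
density with respect to $P^{\w'}$, and the density depends only on the
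first $t_1$ steps. For $\w'$, the limits \eqref{MIP} and \eqref{uniform}
remain true after conditioning on these steps. It follows that
$n^{-1/2}(X_{[n\,\cdot\,]}-E^{\w'}X_{[n\,\cdot\,]})$ converges under $P^\w$
to a Brownian motion with diffusion matrix $\Gamma$. By \eqref{hopf},
\eqref{L2} and the boundedness of $R_n$, the variables
$n^{-1/2}(X_n-E^{\w'}X_n)$ are bounded in $L^2(P^{\w'})$, and hence in
$L^2(P^\w)$. Their means under $P^\w$ therefore tend to zero. In other
words $E^\w X_n-E^{\w'}X_n=o(\sqrt n)$, and the two centerings give the
same limit.
\end{proof}

\end{document}
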